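# On the conormal adjoint orbits of a simple Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adjoint orbit is conormal if the centralizer of one of its points has a complement which is a subalgebra; the corresponding transverse Poisson structure is then quadratic. We prove that, outside type $A$, the conormal orbits are exactly the spherical ones. This contains a conjecture of Panyushev. We also determine, in all types, the nilpotent orbits for which the subalgebra can be chosen $\operatorname{ad}h$-invariant.

## 0. Introduction

This work classifies the adjoint orbits whose transverse Poisson structure can be made quadratic by taking a subalgebra as complement to the centralizer.

Let $\mathfrak g$ be a complex simple Lie algebra and $(h,e,f)$ an $sl_2$-triple. Each complement $\mathfrak n$ of the centralizer $\mathfrak g^e$ defines a transverse Poisson structure on $N=e+\mathfrak n^\perp$. Extending a result of R. Cushman and M. Roberts ([CU-RO]), H. Sabourin showed in ([SA]) that this structure is polynomial when $\mathfrak n$ is $\operatorname{ad}h$-invariant. By ([OH]), it is quadratic when $\mathfrak n$ is a subalgebra.

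We call an orbit *conormal* if a complementary subalgebra exists. We call a nilpotent orbit *$h$-conormal* if an $\operatorname{ad}h$-invariant one exists. Both notions appear under the first name in ([SA]), in the introduction and in 3.1 respectively. That paper proves that spherical nilpotent orbits are conormal, by an argument due to D. Panyushev. It also proves that the orbit of $sl_n$ with partition $p_1\ge\dots\ge p_s$ is $h$-conormal when $p_1-p_s\le1$, and it conjectures that $sl_n$ has no others.

The closest recent work is that of Panyushev ([PA 2]), who follows M. Raïs in calling conormal orbits *strange*. He finds further conormal partitions, among them $(3,1^{n-3})$, $(m+1,m-1)$ and $(m+2,m-1)$. He conjectures that only spherical orbits are conormal when a Borel subalgebra has index $0$, that is, when the Weyl group contains $-1$.

We first establish a normal form, valid for any subalgebra of a reductive Lie algebra: if it has a complementary subalgebra, then it has one which is an ideal of a parabolic subalgebra and contains its nilradical (Theorem 2.1).

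We deduce that **outside type $A$, an adjoint orbit is conormal if and only if it is spherical** (Theorem 3.1). This proves Panyushev's conjecture, and extends it to the types $D_{2k+1}$ and $E_6$.

We then show that **a nilpotent orbit is $h$-conormal if and only if its height is at most $2$, or $\mathfrak g=sl_n$ and $p_1-p_s\le2$** (Theorem 4.1). So the conjecture of ([SA]) fails even for invariant complements, and becomes true when $1$ is replaced by $2$.

Finally, we make the polynomiality theorem quantitative for the remaining orbits of $sl_n$: some invariant complement gives degree at most $p_1-p_s+1$, however large the parts are (Theorem 4.3).

## 1. Transverse structures and complementary subalgebras

**1.1.** Except in section 2, $\mathfrak g$ is simple, with adjoint group $G$ and Killing form $K$. We fix a Cartan subalgebra $\mathfrak t$ in a Borel subalgebra $\mathfrak b$. We write $\Delta$ for the roots, $\Pi$ for the simple roots (numbered as in Bourbaki), $\theta$ for the highest root, $X_\gamma$ for root vectors and $H_\gamma$ for coroots.

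For $J\subset\Pi$, let $\mathfrak p_J=\mathfrak l_J\oplus\mathfrak u_J$ be the standard parabolic subalgebra, so that $\mathfrak p_J^\perp=\mathfrak u_J$. Put $\mathfrak g_J=[\mathfrak l_J,\mathfrak l_J]$. Let $\Delta_J$ be its root system and $w_J$ the longest element of its Weyl group, with $w_0=w_\Pi$. Outside type $A$, exactly one simple root is not orthogonal to $\theta$; we denote it by $\alpha$.

**1.2.** Let $\mathfrak g=\mathfrak g^x\oplus\mathfrak n$. Dirac's formula ([SA], 1.2) gives the transverse structure at $x+q$, for $q\in\mathfrak n^\perp$:
$$\Lambda_N(q)=A(q)+{}^tD(q)\,C(q)^{-1}D(q).\tag{1}$$
Here $A$ and $D$ are linear in $q$, and $C(q)$ is the matrix of the form $K(x+q,[\cdot,\cdot])$ on $\mathfrak n$.

Since $C(0)$ is invertible, a complementary subalgebra is a Frobenius Lie algebra (see [PA 2], section 2). A non-zero Frobenius algebra is never unimodular. Otherwise the Pfaffian would be a non-constant invariant polynomial on $\mathfrak n^*$, which contains an open coadjoint orbit.

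**1.3.** For a triple $(h,e,f)$, let $\mathfrak g=\bigoplus\mathfrak g(j)$ be the grading by $\operatorname{ad}h$. The *height* is the largest $j$ with $\mathfrak g(j)\neq0$. Let $\mathcal N_h$ be the set of graded complements of $\mathfrak g^e$. By $sl_2$-theory, every $\mathfrak n\in\mathcal N_h$ satisfies
$$\mathfrak n(j)=\mathfrak g(j)\quad(j<0),\qquad \operatorname{ad}e:\mathfrak n(j)\xrightarrow{\ \sim\ }\mathfrak g(j+2)\quad(j\ge0).\tag{2}$$

**1.4.** We shall use the following known facts.

**(a)** An orbit is *spherical* if $\mathfrak b+\mathfrak g^x=\mathfrak g$ for one of its points $x$. Spherical orbits are conormal ([SA], théorème 3.3; [PA 2], section 4). A nilpotent orbit is spherical if and only if its height is at most $3$ ([PA 1]).

**(b)** For every orbit $O$ there is a nilpotent orbit $O_0$ of the same dimension whose points are limits of sequences $t_k\xi_k$, with $\xi_k\in O$ and $t_k\to0$ in $\mathbb C^*$ ([BO-KR]).

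**(c)** A *sheet* is an irreducible component of the union of the orbits of a given dimension. To each sheet correspond a Levi subalgebra $\mathfrak l$ and a rigid nilpotent orbit $O'$ of $\mathfrak l$. A general element of the sheet is conjugate to $z+y$, with $\mathfrak g^z=\mathfrak l$ and $y\in O'$. The orbits of the sheet have dimension $\dim\mathfrak g/\mathfrak l+\dim O'$ ([BO]).

**(d)** In a reductive Lie algebra, the normalizer of a non-zero subalgebra consisting of nilpotent elements of the derived algebra lies in a proper parabolic subalgebra ([BO-TI]).

## 2. Complementary subalgebras in a reductive Lie algebra

**2.1.** In this section $G$ is a connected complex reductive group. Let $G_c$ be a maximal compact subgroup and $y\mapsto\bar y$ the conjugation of $\mathfrak g$ with respect to $\mathfrak g_c$. Let $K$ be an invariant symmetric form, real and negative definite on $\mathfrak g_c$. Then $(y|z)=-K(y,\bar z)$ is a Hermitian inner product. Subalgebras are complex, but need not be algebraic.

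**Theorem 2.1:** *Let $\mathfrak q$ be a subalgebra of $\mathfrak g$ which has a complementary subalgebra. Then there exist a parabolic subalgebra with Levi decomposition $\mathfrak p=\mathfrak l\oplus\mathfrak u$ and an ideal $\mathfrak m$ of $\mathfrak l$ such that*
$$\mathfrak p+\mathfrak q=\mathfrak g,\qquad \mathfrak p\cap\mathfrak q\subset\mathfrak l,\qquad \mathfrak l=\mathfrak m\oplus(\mathfrak l\cap\mathfrak q).$$
*In particular, the ideal $\mathfrak m\oplus\mathfrak u$ of $\mathfrak p$ is a complement of $\mathfrak q$.*

The proof rests on two lemmas. The first uses an extremum argument in the spirit of Kempf and Ness, together with the positivity familiar from the theory of complex Lagrangian subspaces.

**Lemma 2.2:** *Let $\mathfrak g=\mathfrak n\oplus\mathfrak q$, where $\mathfrak n$ and $\mathfrak q$ are subalgebras. After replacing $\mathfrak n$ by a conjugate, one of the following holds.*

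*1) $\mathfrak g=\mathfrak n\oplus\operatorname{Ad}(g)\mathfrak q$ for every $g\in G$.*

*2) There is a proper parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak u$ with $\mathfrak p+\mathfrak q=\mathfrak g$, $\ \mathfrak p\cap\mathfrak q\subset\mathfrak l$ and $\mathfrak l=(\mathfrak l\cap\mathfrak n)\oplus(\mathfrak l\cap\mathfrak q)$.*

**Proof:** Let $\nu$ and $\eta$ span the top exterior powers of $\mathfrak n$ and $\mathfrak q$, and put
$$F(g)=\nu\wedge\operatorname{Ad}(g)\eta\ \in\ \textstyle\bigwedge^{\rm top}\mathfrak g\simeq\mathbb C .$$
Then $F(g)\ne0$ if and only if $\mathfrak g=\mathfrak n\oplus\operatorname{Ad}(g)\mathfrak q$. On $G_c$, the function $|F|$ has a non-zero maximum at some point $k$. Replacing $\mathfrak n$ by $\operatorname{Ad}(k)^{-1}\mathfrak n$, we may assume that $k=1$ and $F(1)=1$.

For $a\in\mathfrak n$ and $b\in\mathfrak q$ we have
$$F(\exp a\cdot g\cdot\exp b)=e^{-\operatorname{tr}_{\mathfrak n}\operatorname{ad}a}\,F(g)\,e^{\operatorname{tr}_{\mathfrak q}\operatorname{ad}b}.\tag{3}$$
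Define $s\in\mathfrak g$ and a symmetric complex bilinear form $Q$ by
$$\log F(\exp y)=K(s,y)+\tfrac12Q(y,y)+O(|y|^3).$$
The maximum at $1$ gives $\operatorname{Re}K(s,y)=0$ and $\operatorname{Re}Q(y,y)\le0$ for $y\in\mathfrak g_c$. Hence $s\in i\mathfrak g_c$, and $\operatorname{ad}s$ is Hermitian. By (3), $K(s,\cdot)$ equals $-\operatorname{tr}_{\mathfrak n}\operatorname{ad}$ on $\mathfrak n$ and $\operatorname{tr}_{\mathfrak q}\operatorname{ad}$ on $\mathfrak q$.

If $s=0$, then (3) gives $F=1$ near $1$, hence on all of $G$. This is case 1).

Suppose $s\neq0$. Since $F=1$ on the centre of $G$, the element $s$ is orthogonal to the centre of $\mathfrak g$, so it is not central. Let $\mathfrak l=\mathfrak g^s$, and let $\mathfrak p$ be the sum of the eigenspaces of $\operatorname{ad}s$ with eigenvalue $\le0$. It is a proper parabolic subalgebra with Levi factor $\mathfrak l$.

The form $\omega=K(s,[\cdot,\cdot])$ has kernel $\mathfrak l$, and both $\mathfrak n$ and $\mathfrak q$ are isotropic for it. Let $a+b\in\mathfrak l$, with $a\in\mathfrak n$ and $b\in\mathfrak q$. Then $\omega(b,\mathfrak n)=-\omega(a,\mathfrak n)=0$ and $\omega(b,\mathfrak q)=0$, so $b\in\mathfrak l$. Thus $\mathfrak l=(\mathfrak l\cap\mathfrak n)\oplus(\mathfrak l\cap\mathfrak q)$. The images of $\mathfrak n$ and $\mathfrak q$ are complementary isotropic subspaces of the symplectic space $\mathfrak g/\mathfrak l$, whence
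$$\dim\mathfrak q/(\mathfrak l\cap\mathfrak q)=\tfrac12\dim\mathfrak g/\mathfrak l=\dim\mathfrak g/\mathfrak p.\tag{4}$$

Now let $b\in\mathfrak q$ and $y\in\mathfrak g$. By (3), the coefficient of $tt'$ in $\log F(\exp ty\cdot\exp t'b)$ is zero. The Campbell–Hausdorff formula therefore gives
$$Q(y,b)+\tfrac12\omega(y,b)=0 .$$
Write $b=b_1+ib_2$ with $b_1,b_2\in\mathfrak g_c$, and take $y=\bar b$. We obtain
$$([s,b]\,|\,b)=\omega(\bar b,b)=-2\big(Q(b_1,b_1)+Q(b_2,b_2)\big).$$
The left side is real, and the right side has real part $\ge0$. So $([s,b]|b)\ge0$ for all $b\in\mathfrak q$.

On $\mathfrak p$, this Hermitian form is $\le0$ and vanishes only on $\mathfrak l$. Hence $\mathfrak p\cap\mathfrak q=\mathfrak l\cap\mathfrak q$, and (4) gives $\mathfrak p+\mathfrak q=\mathfrak g$. ∎

**2.2.** The second lemma is a variant of results of Ozeki and Koszul ([KO]).

**Lemma 2.3:** *In case 1) of Lemma 2.2, some ideal of $\mathfrak g$ is a complement of $\mathfrak q$.*

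**Proof:** Let $\tilde G,\tilde N,\tilde Q$ be the simply connected groups with Lie algebras $\mathfrak g,\mathfrak n,\mathfrak q$. All orbits of $\tilde N\times\tilde Q$ on $\tilde G$, acting by left and right translations, are open. So the action is transitive, with discrete stabilizer. Since $\tilde G$ is simply connected, $(a,b)\mapsto ab^{-1}$ is a diffeomorphism $\tilde N\times\tilde Q\to\tilde G$.

Take Levi decompositions $\mathfrak q=\mathfrak s\oplus\mathfrak r$ and $\mathfrak n=\mathfrak s'\oplus\mathfrak r'$, with $\mathfrak s,\mathfrak s'$ semisimple. The group $\tilde Q$ has the homotopy type of a compact group of real dimension $\dim_{\mathbb C}\mathfrak s$, and $\pi_3(\tilde Q)$ is free abelian with one generator for each simple factor of $\mathfrak s$. The same holds for $\tilde N$ and $\tilde G$. Comparing the top non-zero homology groups gives
$$\dim\mathfrak s+\dim\mathfrak s'=\dim[\mathfrak g,\mathfrak g].$$

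Consider the matrix of the isomorphism induced on $\pi_3$. A non-zero term of its determinant matches the simple factors of $\mathfrak s\times\mathfrak s'$ bijectively with those of $\mathfrak g$, in such a way that each factor projects non-trivially to its partner. Thus $[\mathfrak g,\mathfrak g]$ is a direct sum of two ideals $\mathfrak g_1,\mathfrak g_2$ for which the projections $\mathfrak s\to\mathfrak g_1$ and $\mathfrak s'\to\mathfrak g_2$ are injective. By the dimension formula they are bijective. In particular, $\mathfrak q\to\mathfrak g_1$ is onto with kernel $\mathfrak r$.

Let $\mathfrak z$ be the centre of $\mathfrak g$. The projections of $\mathfrak r$ and $\mathfrak r'$ span $\mathfrak z$, and $\dim\mathfrak r+\dim\mathfrak r'=\dim\mathfrak z$. So $\mathfrak r$ projects injectively to $\mathfrak z$. If $\mathfrak z'$ is a complement of its image, the ideal $\mathfrak g_2\oplus\mathfrak z'$ is a complement of $\mathfrak q$. ∎

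**Proof of Theorem 2.1:** We use induction on $\dim\mathfrak g$. In case 1), take $\mathfrak p=\mathfrak g$ and apply Lemma 2.3. In case 2), the induction hypothesis for $\mathfrak l\cap\mathfrak q\subset\mathfrak l$ gives a parabolic subalgebra $\mathfrak p_1=\mathfrak l_1\oplus\mathfrak u_1$ of $\mathfrak l$ and an ideal $\mathfrak m$ of $\mathfrak l_1$. Then $\mathfrak p_1\oplus\mathfrak u$, with Levi factor $\mathfrak l_1$ and the same $\mathfrak m$, has the three required properties. ∎

## 3. Conormal orbits outside type $A$

**3.1.** We return to a simple Lie algebra and prove the following result.

**Theorem 3.1:** *If $\mathfrak g$ is not of type $A$, an adjoint orbit of $\mathfrak g$ is conormal if and only if it is spherical.*

In particular, the statement on regular orbits reported in ([SA], 3.3) holds only in type $A$. For instance, $sp_4$ has no subalgebra of codimension $2$.

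### 3.2. An obstruction to being Frobenius

For $\mathfrak c=\mathfrak p_J$, the next proposition follows from the known formula for the index of a parabolic subalgebra ([JO]). We need to locate the vector $x$ in a prescribed ideal. To do so we conjugate by a parabolic subgroup inside $G$, as in Lusztig's theory of stable pieces ([LU]).

**Proposition 3.2:** *Let $\Gamma\subset J$ be non-empty and stable under $-w_0$ and $-w_J$. Let $\mathfrak c$ be an ideal of $\mathfrak p_J$ containing $\mathfrak u_J$ and $\sum_{\gamma\in\Gamma}H_\gamma$. Then for every $\xi\in\mathfrak g$ there is a non-zero $x\in\mathfrak c$ with $[\xi,x]\in\mathfrak u_J$. Consequently, no subalgebra $\mathfrak n$ with $\mathfrak c\subset\mathfrak n\subset\mathfrak p_J$ is Frobenius.*

**Proof:** Write $\mathfrak p=\mathfrak l\oplus\mathfrak u$ for $\mathfrak p_J$, and let $P,U,T$ be the connected subgroups with Lie algebras $\mathfrak p,\mathfrak u,\mathfrak t$. Let $\dot w\in G$ represent $w=w_Jw_0$. Put
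$$Z=\{g\in G:\ \operatorname{Ad}(g)x-x\in\mathfrak u\ \text{ for some non-zero }x\in\mathfrak c\}.$$
This set is closed, because $\mathbb P(\mathfrak c)$ is complete. It is stable under conjugation by $P$ and under left multiplication by $U$. It contains $T\dot w$, because $w$ permutes $\Gamma$. To prove $Z=G$, it is therefore enough to show that the map
$$P\times U\times T\to G,\qquad(p,u,t)\mapsto p\,ut\dot w\,p^{-1}$$
is dominant.

Put $g=t\dot w$. The image of the differential at $(1,1,t)$, translated to $1$, is $(1-\operatorname{Ad}g)\mathfrak p+\mathfrak u+\mathfrak t$. Let $z$ be orthogonal to it, and put $y=\operatorname{Ad}(g)^{-1}z$. Then $y$ and $z$ lie in $\mathfrak p$, have the same component in $\mathfrak l$, and have no component in $\mathfrak t$. Let $Y$ be the set of roots occurring in $y$; those occurring in $z$ form $wY$.

Let $\delta\in Y$ be positive. Since $w\delta$ is a root of $\mathfrak p$, the negative root $w_0\delta$ belongs to $\Delta_J$. So $w\delta$ is a positive root of $\Delta_J$, and hence belongs to $Y$. Thus $w$ permutes the positive roots of $Y$, and they all lie in $\Delta_J$.

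It follows that $y\in\mathfrak l$ and $Y\subset wY$. Therefore $wY=Y$ and $z=y$. So $z$ is fixed by $\operatorname{Ad}g$, and each $w$-orbit $\Omega\subset Y$ consists of roots of one sign.

On the root spaces of such an orbit, $\operatorname{Ad}(g)^{|\Omega|}$ acts by a constant times the value at $t$ of the non-trivial character $\sum_{\delta\in\Omega}\delta$. For general $t$, none of these finitely many scalars equals $1$. Then $z=0$, and we conclude that $Z=G$.

Now apply this to $\exp\varepsilon\xi$. We get unit vectors $x_\varepsilon\in\mathfrak c$ with $\varepsilon^{-1}(e^{\varepsilon\operatorname{ad}\xi}-1)x_\varepsilon\in\mathfrak u$. Any limit point $x$ as $\varepsilon\to0$ satisfies $[\xi,x]\in\mathfrak u$. If $\mathfrak c\subset\mathfrak n\subset\mathfrak p$, then $K(\xi,[x,\mathfrak n])=0$, so $K(\xi,[\cdot,\cdot])$ is degenerate on $\mathfrak n$ for every $\xi$. ∎

**Corollary 3.3:** *Suppose $\mathfrak g$ is not of type $A$. Let $J_0$ be a connected component of $J$, and $\mathfrak n$ a Frobenius subalgebra with $\mathfrak g_{J_0}\oplus\mathfrak u_J\subset\mathfrak n\subset\mathfrak p_J$.*

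*1) $\mathfrak g$ is of type $E_6$, or of type $D_\ell$ with $\ell\ge5$ odd.*

*2) If $\alpha\in J_0$, then $\mathfrak g$ is of type $E_6$ and, up to the diagram symmetry, $J_0=\{\alpha_2,\alpha_4,\alpha_5,\alpha_6\}$.*

**Proof:** By Proposition 3.2, no non-empty $\Gamma\subset J_0$ is stable under both $-w_0$ and $-w_J$. Taking $\Gamma=J_0$ shows that $J_0$ is not stable under $-w_0$. So $w_0\ne-1$, which gives 1). In both remaining types $\alpha=\alpha_2$. Assume $\alpha_2\in J_0$.

In type $D_\ell$, the set $J_0$ contains exactly one of $\alpha_{\ell-1},\alpha_\ell$. It is a chain ending at that node, with at least $\ell-2\ge3$ nodes. Its interior nodes form a forbidden $\Gamma$.

In type $E_6$, the indices of $J_0$ are, up to symmetry, $\{2,4,5\}$, $\{2,3,4,5,6\}$ or $\{2,4,5,6\}$. In the first two cases $\Gamma=\{\alpha_4\}$ is forbidden. ∎

### 3.3. The parabolic subalgebra of the highest root

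**Lemma 3.4:** *Let $\mathfrak g$ be of type $D_\ell$ $(\ell\geq 5)$ or $E_6$. If $\mathfrak p_{\Pi\setminus\{\alpha\}}+\mathfrak g^x=\mathfrak g$, then $O=G.x$ is spherical.*

**Proof:** We may assume $x\neq0$. The parabolic subgroup in question stabilizes $\mathbb CX_\theta$. So the polynomials
$$\varphi_m(\xi)=K((\operatorname{ad}\xi)^mX_\theta,X_\theta)$$
are semi-invariants with a common character. The polynomial $\varphi_2$ is a non-zero multiple of $K(\xi,X_\theta)^2$, so it does not vanish identically on $O$. Since the subgroup has an open orbit in $O$, we have $\varphi_4=c\varphi_2$ on $O$ for a constant $c$.

Then $\varphi_4=ct^2\varphi_2$ on $tO$. Hence $\varphi_4$ vanishes on the closure of the orbit $O_0$ of 1.4(b). By conjugation, $K((\operatorname{ad}\xi)^4X,X)=0$ for every $\xi\in\overline{O_0}$ and every root vector $X$.

In $sl_3$, the elements $\xi=E_{12}+E_{23}$ and $X=E_{31}$ satisfy $(\operatorname{ad}\xi)^4X=6E_{13}$. So $\overline{O_0}$ does not contain the orbit of type $A_2$. We now use the closure order ([CO-MC], [CA]).

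In type $D_\ell$, the partition of $O_0$ does not dominate $(3,3,1^{2\ell-6})$. It is therefore $(3^\epsilon,2^{2a},1^b)$ with $\epsilon\le1$. In type $E_6$, the orbit $O_0$ is one of $0,A_1,2A_1,3A_1$. In all cases the height is at most $3$, so $O_0$ is spherical.

Finally, the condition $\dim[\mathfrak b,\xi]\ge\dim O$ is open in $\xi$ and invariant under scaling. It holds at a point of $O_0$, hence at a point of $O$. ∎

### 3.4. Proof of Theorem 3.1: the general case

One implication is 1.4(a). Conversely, let $O=G.x$ be conormal. By Theorem 2.1, after conjugating $x$ we have
$$\mathfrak g=\mathfrak g^x\oplus\mathfrak n,\qquad\mathfrak n=\mathfrak m\oplus\mathfrak u_J,$$
with $\mathfrak m$ an ideal of $\mathfrak l_J$. Every simple factor of $\mathfrak m$ is $\mathfrak g_{J_0}$ for a component $J_0$ of $J$, and Corollary 3.3 applies to it.

If $\mathfrak m$ is abelian, then $\mathfrak n\subset\mathfrak b$ and $O$ is spherical. This already settles all types with $w_0=-1$.

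Otherwise $\mathfrak g$ is of type $D_\ell$ or $E_6$. If no such $J_0$ contains $\alpha$, then $\mathfrak n\subset\mathfrak p_{\Pi\setminus\{\alpha\}}$, and $O$ is spherical by Lemma 3.4.

### 3.5. Proof of Theorem 3.1: the remaining case in $E_6$

It remains to exclude $J_0=\{\alpha_2,\alpha_4,\alpha_5,\alpha_6\}$, for which $\mathfrak g_{J_0}=sl_5$. Write $\mathfrak p=\mathfrak l\oplus\mathfrak u$ for $\mathfrak p_J$. The algebra $\mathfrak n$ has even dimension. It is not unimodular, so $\mathfrak m$ has a non-zero centre. This leaves two possibilities:

- $J=J_0$ and $\mathfrak m=\mathfrak l$, so that $\dim O=26+26=52$;
- $J=J_0\cup\{\alpha_1\}$ and $\mathfrak l/\mathfrak m\simeq sl_2$, so that $\dim O=25+25=50$.

In both cases $\mathfrak p/\mathfrak n$ has no non-zero solvable ideal.

We first replace $x$ by a semisimple element. The Levi subalgebras of codimension at most $52$ are listed below, up to conjugacy, with the dimensions of their rigid orbits ([CO-MC], 7.3; [GR-EL]).

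| Levi type | $E_6$ | $D_5$ | $A_5$ | $D_4$ | $A_4+A_1$ | $A_4$ |
|---|---|---|---|---|---|---|
| codimension | 0 | 32 | 42 | 48 | 50 | 52 |
| rigid orbits | 0, 22, 40, 54 | 0, 14, 24 | 0 | 0, 10, 16 | 0 | 0 |

By 1.4(c), a general element of a sheet through $x$ therefore has centralizer conjugate to $\mathfrak l$. The condition $\mathfrak n\cap\mathfrak g^\xi=0$ is open in $\xi$. Hence $\mathfrak g=\mathfrak l\oplus\operatorname{Ad}(g)\mathfrak n$ for $g$ in a non-empty open subset of $G$, which is stable under right multiplication by $P$.

We may thus take $g=\exp y$, with $y$ general in the opposite nilradical $\mathfrak u^-$. The stabilizer of $y$ in $\mathfrak l$ is then
$$\mathfrak l^y=\mathfrak l\cap\operatorname{Ad}(g)\mathfrak p\simeq\mathfrak p/\mathfrak n .$$
We show that its ideal $\mathfrak l^y\cap sl_5$ is non-zero and solvable, which is a contradiction.

As an $sl_5$-module, $\mathfrak u^-$ is $\bigwedge^2E\oplus\bigwedge^2E\oplus E^*$ with $\dim E=5$, plus a trivial summand when $J=J_0$. In a basis $a_1,a_2,b_1,b_2,b_3$ of $E$, put
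$$\pi_1=a_1\wedge b_1+a_2\wedge b_2,\qquad \pi_2=a_1\wedge b_2+a_2\wedge b_3,\qquad E'=\langle a_1,a_2\rangle .$$
Under $\bigwedge^4E\simeq E^*$, the products $\pi_1^2,\pi_1\pi_2,\pi_2^2$ are non-zero multiples of $b_3^*,b_2^*,b_1^*$. So an element of $gl(E)$ killing $\pi_1$ and $\pi_2$ preserves $E'$ and acts on $E/E'$ by a scalar. It then acts on $E'$ by the opposite scalar.

Consequently the stabilizer of $(\pi_1,\pi_2)$ in $gl(E)$ is spanned by one diagonal element and by the $4$-dimensional space $S$ of maps
$$a_j\mapsto0,\qquad b_i\mapsto c_{i1}a_1+c_{i2}a_2,\qquad\text{with } c_{12}=c_{21},\ c_{22}=c_{31}.$$
This stabilizer is solvable of dimension $5$. The $GL(E)$-orbit of $(\pi_1,\pi_2)$ thus has dimension $20$ and is open. So in a suitable basis the non-trivial components of $y$ are $(\pi_1,\pi_2,\psi)$, with $\psi\in E^*$.

The space $S.\psi$ lies in the $3$-dimensional annihilator of $E'$. Hence some non-zero element of $S\subset sl_5$ kills $y$. So $\mathfrak l^y\cap sl_5$ is non-zero and solvable, and Theorem 3.1 is proved. ∎

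## 4. Invariant complements

**4.1.** We now treat the definition given in ([SA], 3.1).

**Theorem 4.1:** *A nilpotent orbit of a simple Lie algebra $\mathfrak g$ is $h$-conormal if and only if one of the following holds.*

*1) Its height is at most $2$.*

*2) $\mathfrak g=sl_n$ and its partition satisfies $p_1-p_s\le2$.*

Thus the spherical orbits of height $3$ are conormal but not $h$-conormal. In $sl_n$ the height is $2p_1-2$, so there 1) is a special case of 2).

Suppose first that the height is at most $2$. The automorphism $e^{\operatorname{ad}e}e^{-\operatorname{ad}f}e^{\operatorname{ad}e}$ acts by $1$ on $\mathfrak g^e(0)$ and by $-1$ on $[f,\mathfrak g(2)]$. So $\mathfrak g^e(0)$ is a symmetric subalgebra of $\mathfrak g(0)$. The complexified Iwasawa decomposition provides a complementary subalgebra $\mathfrak n(0)$ in $\mathfrak g(0)$. Then $\mathfrak n(0)\oplus\mathfrak g(-1)\oplus\mathfrak g(-2)$ is a subalgebra belonging to $\mathcal N_h$.

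The necessity of the conditions rests on the following lemma.

**Lemma 4.2:** *Let $\mathfrak n\in\mathcal N_h$ be a subalgebra. There is a parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak u$ containing $\mathfrak n$ such that $h\in\mathfrak l$, $\ \mathfrak u\subset\mathfrak g(\le0)$, and $\mathfrak n(j)=\mathfrak l(j)$ for all $j>0$.*

**Proof:** Take $\mathfrak p$ minimal among the parabolic subalgebras containing $\mathfrak n+\mathbb Ch$, and take a Levi factor $\mathfrak l$ containing $h$. By (2), $\mathfrak p\supset\mathfrak g(<0)$. So $\mathfrak u=\mathfrak p^\perp\subset\mathfrak g(\le0)$.

The projection $\mathfrak r$ of $\mathfrak n+\mathbb Ch$ to $\mathfrak l$ lies in no proper parabolic subalgebra of $\mathfrak l$. Its ideal $[\mathfrak r,\operatorname{rad}\mathfrak r]$ consists of nilpotent elements, so it is zero by 1.4(d). Thus $\mathfrak r$ is reductive and contains $h$, which gives $\dim\mathfrak r(j)=\dim\mathfrak r(-j)$.

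For $j>0$ we have $\mathfrak r(-j)=\mathfrak l(-j)$ and $\mathfrak r(j)=\mathfrak n(j)$. The result follows by comparing dimensions. ∎

### 4.2. Proof of Theorem 4.1: the types other than $A$

Suppose that the height $k$ is at least $3$ and that $\mathfrak n\in\mathcal N_h$ is a subalgebra. Take $\mathfrak p$ as in Lemma 4.2. Choose $\mathfrak t$ and $\mathfrak b$ with $h\in\mathfrak t\subset\mathfrak l$ and $\mathfrak b\subset\mathfrak l(\le0)\oplus\mathfrak u$. Then $\mathfrak p=\mathfrak p_J$ for some $J$, and $-h$ is dominant.

By (2), $X_{-\theta}\in\mathfrak g(k)=[e,\mathfrak l(k-2)]$. So $\theta=\beta+\gamma$ for roots $\beta,\gamma$ with $\gamma\in\Delta_J$, $\beta(h)=-2$ and $\gamma(h)=2-k<0$. Both roots are different from $\theta$, so $\beta(H_\theta)=\gamma(H_\theta)=1$. Therefore the component $J_0$ of $J$ which supports $\gamma$ contains $\alpha$.

The simple algebra $\mathfrak g_{J_0}$ is non-trivially graded, so it is generated by its components of non-zero degree. Hence $\mathfrak g_{J_0}\subset\mathfrak n$.

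Let $J_1$ be obtained from $\Pi$ by removing the nodes outside $J_0$ which are adjacent to $J_0$. Then $J_0$ is a component of $J_1$, and $\mathfrak n\subset\mathfrak p_J\subset\mathfrak p_{J_1}$. We claim that $\mathfrak u_{J_1}\subset\mathfrak n$.

Indeed, $\mathfrak u_{J_1}$ is generated by the simple $\mathfrak l_{J_1}$-modules whose lowest weights are the removed roots. Each of these is a direct sum of non-trivial, graded, simple $\mathfrak g_{J_0}$-modules $M\subset\mathfrak g(\le0)$. Such an $M$ is faithful, so it cannot be concentrated in degree $0$. By (2) it meets $\mathfrak n$, and hence it lies in $\mathfrak n$. This proves the claim.

By Corollary 3.3, $\mathfrak g$ is of type $E_6$ and $\dim\mathfrak n\ge24+25=49$. But the orbit is spherical by Theorem 3.1, so $\dim\mathfrak n\le\dim\mathfrak b=42$. This is a contradiction.

### 4.3. Proof of Theorem 4.1: necessity in $sl_n$

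Let $V=\mathbb C^n=\bigoplus V(j)$ be graded by $h$. Put $p=p_1$ and $d=p_s$, and suppose $d\le p-3$. Let $\mathfrak n\in\mathcal N_h$ be a subalgebra.

In Lemma 4.2, $\mathfrak l$ is the stabilizer of a graded decomposition $V=\bigoplus W_i$. Since $\mathfrak u\subset\mathfrak g(\le0)$, we can order the $W_i$ so that every weight of $W_i$ is at most every weight of $W_{i+1}$.

By (2), the top degree of $\mathfrak l$ is $2p-4$. So some block $W$ has lowest weight $a$ and highest weight $a+2p-4$, where $1-p\le a\le3-p$. It contains $V(j)$ for every $j$ strictly between these two weights, hence for $|j|\le p-4$. In particular $V(\pm(d-1))\subset W$.

We choose a vector $v$ and a linear form $\psi$, both non-zero, as follows.

- If $a\ge2-p$, take $v\in W$ of weight $a+2p-4\geq p-2$, and take $\psi$ on $V(1-d)$ vanishing on $eV(-1-d)$.
- If $a=1-p$, take $v\in V(d-1)\cap\ker e$, and take any $\psi$ on $W(1-p)$.

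These choices are possible because $e$ has a Jordan block of size $d$. Extend $\psi$ by zero on the other spaces $W_i(j)$.

In both cases $ev=0$ and $\psi\circ e=0$. So $v\otimes\psi$ commutes with $e$. It has positive degree and lies in $\mathfrak l$, hence in $\mathfrak n$. This contradicts $\mathfrak n\cap\mathfrak g^e=0$.

### 4.4. Proof of Theorem 4.1: construction in $sl_n$

We may work in $gl(V)$, since the projection onto $sl(V)$ sends a graded complementary subalgebra to another one. Let the partition be $(p^a,(p-1)^b,(p-2)^c)$ with $p\ge3$, and put $s=a+b+c$.

Take $E=E_0\oplus E_1\oplus E_2$, with summands of dimensions $a,b,c$, and a linear map $\phi:E_2\to E_0$ of maximal rank. Let $R$ be the $\mathbb C[t]$-submodule of $E[t]$ generated by $t^2E_0$, by $tE_1$, and by the vectors $v-t\phi v$ with $v\in E_2$. Explicitly,
$$R=\{v-t\phi v:v\in E_2\}\oplus t(E_1\oplus E_2)\oplus t^2E[t].\tag{5}$$
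Put $V=E[t]/t^{p-2}R$, and let $e$ be multiplication by $t$. Then $e$ has the required partition, and $E$ embeds in $V$ and generates it as a module. Giving $E_i$ the weight $1-p+i$ and $t$ the weight $2$ defines the grading of an $sl_2$-triple $(h,e,f)$.

Define a subalgebra $\mathfrak m_0$ of $gl(E_0)\times gl(E_2)$ as follows.

- If $c\le a$, it consists of the elements of $gl(E_0)$ vanishing on a fixed complement of $\phi E_2$.
- If $c>a$, it consists of the elements of $gl(E_2)$ with image in a fixed complement of $\ker\phi$.

In both cases $(y_0,y_2)\mapsto y_0\phi-\phi y_2$ is a bijection from $\mathfrak m_0$ onto $\operatorname{Hom}(E_2,E_0)$. Put
$$\mathfrak m=\mathfrak m_0\oplus\bigoplus_{i<j}\operatorname{Hom}(E_j,E_i),\qquad \mathfrak n=\{X\in gl(V):XE\subset E,\ X|_E\in\mathfrak m\}.$$
Then $\mathfrak n$ is a graded subalgebra. Since $n=(p-2)s+2a+b$, its codimension is
$$ns-(ab+2ac+bc)=(p-2)s^2+(a+b)^2+a^2=\dim gl(V)^e.$$

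Let $X\in\mathfrak n$ commute with $e$, and put $y=X|_E$. The $\mathbb C[t]$-linear extension of $y$ preserves $t^{p-2}R$, hence $R$. By (5), $y$ preserves $E_1\oplus E_2$ and $E_2$, and its diagonal blocks satisfy $y_0\phi=\phi y_2$. As $y\in\mathfrak m$, this forces $y=0$. Since $E$ generates $V$, we get $X=0$.

So $\mathfrak n$ is a complement of $gl(V)^e$, and Theorem 4.1 is proved. ∎

For the partition $(3,1)$, the resulting subalgebra of $sl_4$ is the stabilizer of the flag $E_0\subset E$. This is the smallest counterexample to the conjecture of ([SA]).

### 4.5. The degree for the other orbits of $sl_n$

For $\mathfrak n\in\mathcal N_h$, the quasi-homogeneity proved in ([DA-SA-VA]) bounds the degree of $\Lambda_N$ by $2p_1-1$. With a suitable complement, only the difference $\delta=p_1-p_s$ matters.

**Theorem 4.3:** *Every nilpotent orbit of $sl_n$ has a complement in $\mathcal N_h$ whose transverse structure has degree at most $2$ if $\delta\le2$, and at most $\delta+1$ if $\delta\ge3$.*

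**Proof:** The first case follows from Theorem 4.1. For $\delta\geq3$ we use a slice of the kind considered by Mirković and Vybornov ([MI-VY]).

Let $v_1,\dots,v_s$ generate the Jordan blocks, with $v_i$ of weight $1-p_i$. An element of $gl(V)^e$ is determined by its values on the $v_i$, which are arbitrary vectors of $\ker e^{p_i}$. Hence
$$\mathfrak n=\big\{X:\ Xv_i\in\langle e^mv_j:0\le m<p_j-p_i\rangle\ \text{ for all } i\big\}$$
is a graded complement. Allowing only $m=0$ defines a subalgebra $\mathfrak n_0\subset\mathfrak n$. The quotient $\mathfrak n/\mathfrak n_0$ has degrees $2m-(p_j-p_i)$ with $1\le m<p_j-p_i$. So $\mathfrak n(i)\subset\mathfrak n_0$ whenever $|i|>\delta-2$. We project to $sl(V)$ and keep the same notation.

For $q\in\mathfrak n^\perp\subset\mathfrak g(\le0)$, define an endomorphism $T$ of $\mathfrak n$, linear in $q$, by
$$K(e,[TX,Y])=K(q,[X,Y])\qquad(X,Y\in\mathfrak n).$$
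Suppose its block $\mathfrak n(i)\to\mathfrak n(j)$ is non-zero. Then $K(q,[\mathfrak n(i),\mathfrak n(-2-j)])\ne0$. This forces $j\le i-2$. Since $\mathfrak n_0$ is a subalgebra, it also forces $|i|\le\delta-2$ or $|j+2|\le\delta-2$. In either case,
$$i\ge2-\delta\qquad\text{and}\qquad j\le\delta-4 .$$

If $T^m\neq0$ with $m\ge2$, there is a chain of non-zero blocks through degrees $i_0>\dots>i_m$. Then
$$2(m-2)\le i_1-i_{m-1}\le2\delta-6,$$
so $m\le\delta-1$. Therefore $(1+T)^{-1}$, and with it $C(q)^{-1}$, is polynomial of degree at most $\delta-1$ in $q$. Formula (1) gives the result. ∎

We do not claim that this bound is optimal. For conormal orbits of $sl_n$ without the invariance condition, Theorem 2.1 gives the shape of a complement, but we do not obtain a list of partitions.
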